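\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bep}{\bm{\varepsilon}}
\newcommand{\Wt}{\widetilde W}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}

\title{The All-Loop Scattering Waveform of Half-BPS Black Holes\\ at Leading Order in the Mass Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the waveform emitted in the scattering of two half-BPS black holes in $\mathcal N=8$ supergravity to all orders in Newton's constant, at leading order in the mass ratio. We do not expand in velocity or in multipoles. The spectral waveform is a single Feynman-parameter integral of five Bessel functions with elementary coefficients. Its expansion fixes the complete tree-level and one-loop waveforms and, at every higher loop order, the terms linear in either mass. The derivation reduces the field equations to a Coulomb problem from which the recoil of the heavy body drops out. We show that the known real part of the one-loop amplitude exponentiates, and that the time-domain waveform is polylogarithmic at every loop order. The exact waveform of a bound orbit follows by analytic continuation.
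\end{abstract}

\section{Introduction}
\label{sec:intro}

The waveform of a two-body encounter records both the motion of the bodies and the propagation of their radiation through the field that they create. In the post-Minkowskian expansion it is computed in powers of Newton's constant $G$ at fixed velocity. Each power corresponds to one more loop in a five-point amplitude and its cuts~\cite{KMOC,CGKO}.

The leading order (LO) has been known for a long time~\cite{KT,Luna,JMPS}. Herderschee, Roiban and Teng~\cite{HRT} obtained the next-to-leading order (NLO), both in general relativity (GR) and for half-BPS black holes in $\mathcal N=8$ supergravity. Parallel calculations appeared in Refs.~\cite{Brandhuber,Elkhidir,GHV}, and the role of the cut was clarified in Ref.~\cite{CGHM}. To our knowledge, NLO is still the highest order available in $\mathcal N=8$ supergravity for generic kinematics.

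Further progress in GR has relied on additional expansions. The next-to-next-to-leading order (NNLO) is known at small velocity~\cite{BDG,Brunello}. At leading order in the mass ratio, black hole perturbation theory gives individual multipoles as double series in $G$ and the velocity~\cite{FMR,Geralico,KPU}. Maggio, Parra-Martinez and Usseglio~\cite{MPU} have found the quadrupole through five loops with its full velocity dependence. Relativistic waveforms that are exact in $G$ are known when the background is a plane wave~\cite{ACIK} or the shockwave of a massless particle~\cite{Rosi,BEHJP}. In particular, Ref.~\cite{BEHJP} gives the waveform of a massive body crossing a shockwave as a two-dimensional integral, and names the extension to two massive bodies as a goal.

In this paper we solve the problem with two massive bodies for the $\mathcal N=8$ system of Ref.~\cite{HRT}. Our result, eq.~\eqref{main}, is linear in the light mass $m_1$. It is exact in the heavy mass $m_2$, the velocity, the impact parameter, the frequency and the direction of observation. It also allows for an arbitrary angle between the two Kaluza-Klein charges. At $L$ loops it gives the coefficients of $m_1m_2^{L+1}$ and $m_1^{L+1}m_2$, which are all the coefficients for $L\le1$. It does not give the intermediate mass structures, the first of which is $m_1^2m_2^2$ at two loops.

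Three facts make this possible. The first, due to Caron-Huot and Zahraee~\cite{CHZ}, is that a probe in this theory follows a Kepler orbit. The second is that one gauge-invariant component of the curvature obeys the Coulomb wave equation, with a source that involves only the light body. The third is that all poles of the resulting worldline integrand can be removed by a single total derivative. The integral along the orbit is then a Bessel integral.

The closed form has several consequences. The real part of the one-loop amplitude, found in Ref.~\cite{HRT} to be proportional to the tree amplitude, is the first term of an exponential. The loop expansion converges at fixed frequency. In the time domain, every loop order evaluates to multiple polylogarithms, with the tails included. Finally, the continuation to bound orbits, posed as an open problem in Ref.~\cite{HRT}, can be carried out exactly in this mass sector.

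We set up the problem in section~\ref{sec:setup} and reduce it to a worldline integral in section~\ref{sec:coulomb}. We simplify the integrand in section~\ref{sec:integrand} and integrate it in section~\ref{sec:integration}. Section~\ref{sec:loops} contains the loop expansion and the comparison with known results. Sections~\ref{sec:time} and~\ref{sec:bound} treat the time domain and bound orbits, and section~\ref{sec:conclusions} concludes. Appendix~\ref{app} proves the decoupling identity used in section~\ref{sec:coulomb}.

\section{The classical limit and the Kaluza-Klein background}
\label{sec:setup}

As in Refs.~\cite{PRZ,HRT}, the two bodies are massless ten-dimensional particles with momentum along a six-torus, and all exchanged and radiated fields are zero modes on the torus. Classically they are null point particles smeared over the compact directions $y^1,\dots,y^6$. They source only the ten-dimensional metric. Their stress tensor is traceless, so the equations to be solved are
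\begin{equation}
R_{MN}=8\pi G\,T_{MN}\,,\qquad
T^{MN}=\sum_{i=1,2}m_i\int\dd\tau\,\dot Z_i^M\dot Z_i^N\,\frac{\delta^4(x-Z_i)}{\sqrt{-g}}\,,
\label{einstein}
\end{equation}
with no incoming radiation. We use mostly-plus signature.

\subsection{The background and the waveform}

We place body 2 at rest at the origin, with compact momentum along $y^1$. Its exact field is the pp-wave
\begin{equation}
\dd s^2=2\,\dd U\dd V+f\,\dd U^2+\dd x^a\dd x^a\,,\qquad f=\frac{2\mu}{r}\,,\qquad \mu=2Gm_2\,.
\label{background}
\end{equation}
Here $U=y^1-t$, $V=(y^1+t)/2$, $x^a=(\bm x,y^2,\dots,y^6)$ and $r=|\bm x|$. The null vector $\ell=\partial_V=\partial_t+\partial_{y^1}$ is tangent to the worldline of body 2. We have $g^{MN}=\eta^{MN}-f\ell^M\ell^N$ and $\sqrt{-g}=1$. The point source is understood as the limit of a smooth distribution of null dust.

An observer at $\bm x=R\bm n$, with $R\to\infty$, uses the retarded time $u=t-R-\mu\log(R/r_0)$, where $r_0$ is an arbitrary length. For a helicity vector with $\bep\cdot\bep=\bep\cdot\bm n=0$, we define the waveform $W$ in terms of the metric perturbation $h_{MN}$ by
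\begin{equation}
\ep^i\ep^jh_{ij}\to\frac{4G}{R}\,W(u,\bm n)\,,\qquad
W(u,\bm n)=\int\frac{\dd\omega}{2\pi}\,e^{-i\omega u}\,\Wt(\omega,\bm n)\,.
\label{defW}
\end{equation}
Because $\bep$ is null, the rescaling to the four-dimensional Einstein frame does not affect $W$. We drop terms supported at $\omega=0$. We also take $\omega>0$, since negative frequencies follow from the reality of $h_{ij}$.

At fixed velocities and impact parameter, the $L$-loop waveform is $G^{L+1}m_1m_2$ times a homogeneous polynomial of degree $L$ in the masses. Linearizing eq.~\eqref{einstein} around eq.~\eqref{background} gives the term $m_1m_2^{L+1}$ for all $L$. Relabeling the bodies gives the term $m_1^{L+1}m_2$.

\subsection{The orbit}

At this order body 1 follows a null geodesic of the background. Let $\sigma>1$ be its Lorentz factor at infinity, and let its compact momentum be $m_1(\cos\phi,\sin\phi)$ in the $(y^1,y^2)$ plane. Ref.~\cite{HRT} corresponds to $\phi=\pi/2$. We define
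\begin{equation}
p=\sqrt{\sigma^2-1}\,,\qquad s=\sigma-\cos\phi\,.
\end{equation}
The components $\dot Z_t=-\sigma$ and $\dot Z_V=\dot U=-s$ are conserved, so the geodesic equations are
\begin{equation}
\ddot{\bm x}=-\mu s^2\,\frac{\bm x}{r^3}\,,\qquad \dot t=\sigma+\frac{2\mu s}{r}\,.
\label{geodesic}
\end{equation}
This is the Kepler motion of Ref.~\cite{CHZ}. For an impact parameter $\bm b$ of length $b>0$, let
\begin{equation}
a=\frac{\mu s^2}{p^2}\,,\qquad B=\sqrt{a^2+b^2}\,,\qquad \gamma=\frac{s\,(2p^2-\sigma s)}{p^3}\,.
\label{params}
\end{equation}
In terms of the anomaly $w$, defined by $\dd\tau=r\,\dd w/p$, the solution is
\begin{equation}
\begin{gathered}
\bm x=(B-a\cosh w)\,\bm e_1+b\sinh w\,\bm e_2\,,\qquad r=B\cosh w-a\,,\\
t=\frac{\sigma B}{p}\sinh w+\gamma\mu\,w\,.
\end{gathered}
\label{orbit}
\end{equation}
We have put $t=0$ at periapsis. The orthonormal vectors $\bm e_{1,2}$ are related to the initial and final directions of motion, $\bm v_-$ and $\bm v_+$, by
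\begin{equation}
\bm v_\pm=\frac{b\,\bm e_2\mp a\,\bm e_1}{B}\,,\qquad
\bm e_1=\frac{\bm b+a\,\bm v_-}{B}\,,\qquad
\bm e_2=\frac{b^2\,\bm v_--a\,\bm b}{bB}\,.
\label{frame}
\end{equation}
We write $n_{1,2}=\bm n\cdot\bm e_{1,2}$ and $\ep_{1,2}=\bep\cdot\bm e_{1,2}$. The Coulomb parameters of the wave and of the orbit are
\begin{equation}
\eta=\mu\omega\,,\qquad \nu=\gamma\mu\omega\,.
\label{etanu}
\end{equation}
For $\phi=\pi/2$ one has $\gamma=\sigma(\sigma^2-2)/(\sigma^2-1)^{3/2}$.

\section{Waveforms from a Coulomb problem}
\label{sec:coulomb}

\subsection{A decoupled equation}

For a constant vector $\ep^a$ and a symmetric tensor $S_{MN}$, define
\begin{equation}
\cD S=\ep^a\ep^b\left(\partial_V^2S_{ab}-2\,\partial_V\partial_aS_{Vb}+\partial_a\partial_bS_{VV}\right).
\label{defD}
\end{equation}
The quantity $\cD h$ is gauge invariant. It is proportional to the curvature component $\ep^a\ep^b\delta R_{VaVb}$. In appendix~\ref{app} we prove that every perturbation of eq.~\eqref{background}, for any profile $f(\bm x)$, satisfies
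\begin{equation}
\Box\,\cD h=-2\,\cD\,\delta R\,,\qquad \Box=2\partial_U\partial_V-f\partial_V^2+\partial_a\partial_a\,,
\label{decoupling}
\end{equation}
where $\delta R_{MN}$ is the linearized Ricci tensor. This is an equation of Teukolsky type~\cite{Teukolsky}. Its source-free version on vacuum Kundt backgrounds is due to Durkee and Reall~\cite{DR}.

Both bodies could contribute to the right-hand side, since the recoil of body 2 changes its stress tensor at order $m_1$. However, that stress tensor has the form $\varrho\,\dot Z_M\dot Z_N$, with $\dot Z_M=\ell_M$ in the background. Its variation is
\begin{equation}
\delta\varrho\;\ell_M\ell_N+\varrho\,\big(\ell_M\,\delta\dot Z_N+\ell_N\,\delta\dot Z_M\big)\,.
\end{equation}
The covector $\ell_M$ has only a $U$ component, so $\cD$ annihilates this variation. We therefore never need to solve for the recoil. A similar simplification was observed for shockwaves in light-cone gauge in Ref.~\cite{Rosi}.

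On zero modes $\partial_V=\partial_t$. Using $\dot Z_V=-s$ for body 1, we obtain
\begin{equation}
\left[\nabla^2-\Big(1+\frac{2\mu}{r}\Big)\partial_t^2\right]\cD h
=-16\pi Gm_1\int\dd\tau\,\big(\bep\cdot\dot{\bm x}\;\partial_t+s\,\bep\cdot\nabla\big)^2\,\delta^4\big(x-Z(\tau)\big)\,.
\label{wave}
\end{equation}

\subsection{The asymptotic field}

In frequency space, the operator in eq.~\eqref{wave} is the Coulomb operator $\nabla^2+\omega^2+2\eta\omega/r$. The point limit of a smooth source selects the Green function $\mathcal G$ that is regular at the origin. We normalize its source to $-\delta^3(\bm x-\bm x')$ and impose outgoing boundary conditions. Its asymptotic form is~\cite{Hostler}
\begin{equation}
\mathcal G(R\bm n,\bm x)\to\frac{e^{i\omega R}(2\omega R)^{i\eta}}{4\pi R}\,\psi(\bm x)\,,\qquad
\psi=e^{\pi\eta/2}\,\Gamma(1-i\eta)\,e^{-i\omega\bm n\cdot\bm x}F(z)\,,
\label{green}
\end{equation}
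where $\psi$ is the Coulomb scattering state and
\begin{equation}
F(z)={}_1F_1(i\eta;1;z)\,,\qquad z=i\omega\,(r+\bm n\cdot\bm x)\,.
\end{equation}
At large $R$, derivatives along $\bep$ are suppressed, so $\cD h\to(4G/R)\,\partial_u^2W$. We solve eq.~\eqref{wave} with eq.~\eqref{green} and integrate the derivatives off the delta function. This gives
\begin{equation}
\Wt=m_1(2\omega r_0)^{i\eta}\int\dd\tau\;e^{i\omega t}\Big(\bep\cdot\dot{\bm x}+\frac{s}{i\omega}\,\bep\cdot\nabla\Big)^2\psi\,.
\label{master}
\end{equation}
The gradients act only on $\psi$, and the integrand is then evaluated on the orbit. As usual, the source is switched off adiabatically at $\tau\to\pm\infty$.

\section{The all-loop integrand}
\label{sec:integrand}

\subsection{Preliminaries}

Along the orbit we define
\begin{equation}
X=\bep\cdot\bm x\,,\qquad \zeta=\bm n\cdot\bm x\,,\qquad \xi=r+\zeta\,,\qquad \theta=\omega(t-\zeta)\,,
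\end{equation}
so that $z=i\omega\xi$. The operator $\bep\cdot\nabla$ annihilates $X$ and $\zeta$, and it maps $r$ to $X/r$. Hence eq.~\eqref{master} becomes
\begin{gather}
\Wt=m_1(2\omega r_0)^{i\eta}e^{\pi\eta/2}\,\Gamma(1-i\eta)\int\dd\tau\,\mathcal I\,,\label{WI}\\
\mathcal I=e^{i\theta}\left[\dot X^2F+\frac{2s}{r}X\dot XF_z+\frac{s^2}{r^2}X^2F_{zz}-\frac{s^2}{i\omega r^3}X^2F_z\right].
\label{integrand}
\end{gather}
We will use Kummer's equation and Euler's integral~\cite{DLMF},
\begin{gather}
i\eta F=F_z+z\,(F_{zz}-F_z)\,,\label{kummer}\\
F_z=\frac{i\eta}{\Gamma(1+i\eta)\Gamma(1-i\eta)}\int_0^1\dd\lambda\,\Big(\frac{\lambda}{1-\lambda}\Big)^{i\eta}e^{\lambda z}\,.
\label{euler}
\end{gather}
Together they express $\mathcal I$ as a superposition of exponentials $e^{i\theta+\lambda z}$. By eq.~\eqref{orbit},
\begin{equation}
i\theta+\lambda z=i\nu w+i\omega\Sigma\,,\qquad \Sigma=\tfrac12\big(\Lambda_+e^w-\Lambda_-e^{-w}\big)-D\,,
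\label{phase}
\end{equation}
where
\begin{equation}
\Lambda_\pm=B\Big[\frac{\sigma}{p}\pm\lambda-(1-\lambda)\,\bm n\cdot\bm v_\pm\Big]\,,\qquad
D=(1-\lambda)Bn_1+\lambda a\,.
\label{Lambda}
\end{equation}

For all $\lambda\in[0,1]$ and all $\bm n$ we have $\Lambda_\pm\ge B(\sigma/p-1)>0$. The adiabatic prescription is therefore equivalent to giving both ends of the $w$ contour a small positive imaginary part. On this contour $e^{i\omega\Sigma}$ decays double-exponentially, uniformly in $\lambda$. It follows that total derivatives integrate to zero and that the $\lambda$ and $w$ integrals may be exchanged.

\subsection{Integrand reduction}

The inverse powers of $r$ in eq.~\eqref{integrand} stand in the way of a direct integration. To remove them, we use the geodesic equations~\eqref{geodesic} to compute
\begin{equation}
\frac{\dd}{\dd\tau}\frac{e^{i\theta}X\dot XF_z}{i\eta}
=e^{i\theta}\left[\frac{\dot X^2F_z}{i\eta}-\frac{s^2X^2F_z}{i\omega r^3}+\frac{2s}{r}X\dot XF_z
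+\frac{X\dot X}{\mu}\Big((\sigma-\dot\zeta)F_z+\dot\xi F_{zz}\Big)\right].
\label{total}
\end{equation}
Subtracting this from $\mathcal I$ cancels the second and fourth terms of eq.~\eqref{integrand}. In what remains we substitute
\begin{equation}
F-\frac{F_z}{i\eta}=\frac{\xi}{\mu}\,(F_{zz}-F_z)\,,\qquad \frac{s^2X^2}{r^2}=-\frac{rX\ddot X}{\mu}\,,
\end{equation}
which follow from eqs.~\eqref{kummer} and~\eqref{geodesic}. Writing $\simeq$ for equality up to eq.~\eqref{total}, we find
\begin{equation}
\mathcal I\simeq-\frac{e^{i\theta}}{\mu}\left[(F_z-F_{zz})\,\dot X\big(\dot X\zeta-X\dot\zeta+r\dot X\big)
+F_{zz}\,X\frac{\dd(r\dot X)}{\dd\tau}+\sigma F_z\,X\dot X\right].
\label{reduced}
\end{equation}
Let a prime denote $\dd/\dd w$, so that $r\dot X=pX'$. Conservation of angular momentum gives
\begin{equation}
\dot X\zeta-X\dot\zeta=pJ\,,\qquad J=b\,(\ep_2n_1-\ep_1n_2)\,.
\label{defJ}
\end{equation}
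Under the integral~\eqref{euler}, $F_{zz}$ differs from $F_z$ by a factor of $\lambda$. Eq.~\eqref{WI} therefore becomes
\begin{gather}
\Wt=-i\omega m_1p\,\frac{(2\omega r_0)^{i\eta}e^{\pi\eta/2}}{\Gamma(1+i\eta)}
\int_0^1\dd\lambda\,\Big(\frac{\lambda}{1-\lambda}\Big)^{i\eta}\int\dd w\;\cK\;e^{i\nu w+i\omega\Sigma}\,,
\label{double}\\
\cK=(1-\lambda)\,X'(J+X')+\lambda\,XX''+\frac{\sigma}{p}\,XX'\,.
\label{kernel}
\end{gather}
No denominators are left. Since
\begin{equation}
X=B\ep_1+\frac B2\big(\bep\cdot\bm v_+\,e^w-\bep\cdot\bm v_-\,e^{-w}\big)\,,
\end{equation}
the kernel is a Laurent polynomial, $\cK=\sum_{j=-2}^2c_j\,e^{jw}$, with
\begin{equation}
\begin{aligned}
c_{\pm2}&=\frac{B^2}{4}\Big(1\pm\frac\sigma p\Big)(\bep\cdot\bm v_\pm)^2\,,\\
c_{\pm1}&=\frac B2\,\bep\cdot\bm v_\pm\Big[(1-\lambda)J+\Big(\frac\sigma p\pm\lambda\Big)B\ep_1\Big]\,,\\
c_0&=\frac{B^2}{2}(1-2\lambda)\,(\bep\cdot\bm v_+)(\bep\cdot\bm v_-)\,.
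\end{aligned}
\label{cj}
\end{equation}

\section{Integrating along the orbit}
\label{sec:integration}

\subsection{The spectral waveform}

The integrand of eq.~\eqref{double} is entire in $w$, and it decays at both ends of the strip $0<\mathrm{Im}\,w<\pi$. We may thus set $w=w_0+\frac12\log(\Lambda_-/\Lambda_+)+i\pi/2$ with $w_0$ real. Then $i(\Sigma+D)=-\sqrt{\Lambda_+\Lambda_-}\cosh w_0$, and the standard integral for the Bessel function $K$ gives
\begin{equation}
\int\dd w\;e^{(j+i\nu)w+i\omega(\Sigma+D)}
=2\,i^j\,e^{-\pi\nu/2}\Big(\frac{\Lambda_-}{\Lambda_+}\Big)^{\frac{j+i\nu}{2}}K_{j+i\nu}\big(\omega\sqrt{\Lambda_+\Lambda_-}\big)\,.
\label{bessel}
\end{equation}
Integrals of this type are familiar from nonrelativistic Coulomb bremsstrahlung~\cite{LL}. Substituting into eq.~\eqref{double}, we arrive at our main result:
\begin{equation}
\boxed{\;
\begin{aligned}
\Wt(\omega,\bm n)&=-2i\omega m_1p\;\frac{(2\omega r_0)^{i\eta}\,e^{\pi(\eta-\nu)/2}}{\Gamma(1+i\eta)}
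\int_0^1\dd\lambda\,\Big(\frac{\lambda}{1-\lambda}\Big)^{i\eta}\mathcal S(\lambda)\,,\\
\mathcal S(\lambda)&=e^{-i\omega D}\sum_{j=-2}^{2}i^j\,c_j\,\Big(\frac{\Lambda_-}{\Lambda_+}\Big)^{\frac{j+i\nu}{2}}
K_{j+i\nu}\big(\omega\sqrt{\Lambda_+\Lambda_-}\big)\,.
\end{aligned}\;}
\label{main}
\end{equation}
The parameters are defined in eqs.~\eqref{params}, \eqref{frame}, \eqref{etanu}, \eqref{Lambda}, \eqref{defJ} and~\eqref{cj}. The function $\mathcal S$ is smooth on $[0,1]$. The integral thus converges absolutely for all $\omega>0$, $b>0$, $\sigma>1$ and $\bm n$, however large the deflection angle.

\subsection{Vector and scalar radiation}

The same five Bessel functions describe the other radiated fields. Let $\ep^a$ be any complex null vector in the eight transverse directions, with noncompact part $\bep$. At large distance $\cD h\to\partial_u^2(E^ME^Nh_{MN})$, where $E=\ep^a\partial_a+(\bep\cdot\bm n)\,\partial_V$. The tensors $E^ME^N$ span the 35 polarizations of the ten-dimensional graviton, which include the Kaluza-Klein vectors and scalars.

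The components $\bep\cdot\bm n$, $\bep^2$ and $\ep_{y^2}$ need no longer vanish. With $c=\ep_{y^2}\sin\phi-s\,\bep\cdot\bm n$, the bracket in eq.~\eqref{integrand} acquires the terms
\begin{equation}
(c^2+2c\dot X)F+\Big(2csX+\frac{s^2\bep^2}{i\omega}\Big)\frac{F_z}{r}\,.
\end{equation}
The step from eq.~\eqref{integrand} to eq.~\eqref{reduced} used no condition on $\bep$. By eq.~\eqref{kummer}, the new terms add to $\cK$ the expression
\begin{equation}
-\frac1{p^2}\left[\big(c^2r+2cpX'\big)\Big(\frac1{i\omega}-(1-\lambda)\xi\Big)+2\mu csX+\frac{\mu s^2\bep^2}{i\omega}\right].
\end{equation}
This is again a combination of $e^{jw}$ with $|j|\le2$, so it only shifts the $c_j$ in eq.~\eqref{main}. From here on we consider the graviton.

\section{The loop expansion and its infrared structure}
\label{sec:loops}

We now expand in $G$ at fixed $\bm b$, $\bm v_-$, $\sigma$, $\omega$ and $r_0$. This expansion converges if
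\begin{equation}
|\eta|<1\qquad\text{and}\qquad\frac{|a|}{b}<\frac{\sigma-p}{\sigma+p}\,.
\end{equation}
To see this, let $G$ be complex. Eq.~\eqref{frame} gives $|\bm n\cdot(\bm v_+-\bm v_-)|\le2|a|/(b-|a|)$, which is less than $\sigma/p-1$ by the second condition. Hence $\mathrm{Re}\,(\Lambda_\pm/B)>0$, and $\mathcal S$ is holomorphic in $G$. The first condition makes the endpoints of the $\lambda$ integral integrable, so $\Wt$ is holomorphic as well.

At $G=0$, eq.~\eqref{master} describes uniform motion and vanishes for $\omega>0$. The series thus starts at order $G$.

\subsection{Leading order (LO)}

The comparison with the tree amplitude is simplest at the level of eq.~\eqref{master}. Write $f=\int\frac{\dd^3q}{(2\pi)^3}f_q\,e^{i\bm q\cdot\bm x}$ with $f_q=16\pi Gm_2/\bm q^2$. We set
\begin{equation}
k=\omega(1,\bm n)\,,\quad q_2=(0,\bm q)\,,\quad q_1=k-q_2\,,\quad \bm p=p\,\bm v_-\,,\quad\omega_1=\omega(\sigma-\bm n\cdot\bm p)\,.
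\end{equation}
Each Fourier mode of $f$ corrects $\psi$ by $\omega^2f_q\,e^{-i\bm q_1\cdot\bm x}/q_1^2$. It also corrects the straight line $\bm x=\bm b+\bm p\tau$. The $\tau$ integral sets $\bm q\cdot\bm p=-\omega_1$, and eq.~\eqref{geodesic} then gives
\begin{equation}
\big(\delta\dot{\bm x},\ \delta\bm x,\ \delta t\big)
=\Big(-\frac{s^2\bm q}{2\omega_1},\ -\frac{is^2\bm q}{2\omega_1^2},\ \frac{is}{\omega_1}\Big)f_q\,e^{i\bm q\cdot\bm x}\,.
\end{equation}
We add the two contributions, using $\bep\cdot\bm q=-\bep\cdot\bm q_1$ and $2\bm k\cdot\bm q=q_2^2-q_1^2$. The result is
\begin{equation}
\Wt_{\rm LO}=4\pi Gm_1m_2\int\frac{\dd^3q}{(2\pi)^3}\,2\pi\delta(\omega_1+\bm q\cdot\bm p)\,e^{-i\bm q_1\cdot\bm b}
\left[\frac{(2P+sQ)^2}{q_1^2q_2^2}-\frac{s^2P^2}{\omega_1^2\omega^2}\right],
\label{tree}
\end{equation}
where $P=\omega\,\bep\cdot\bm p$ and $Q=-2\,\bep\cdot\bm q_1-q_1^2\,\bep\cdot\bm p/\omega_1$. These are the vectors $P_{12}$ and $Q_{12}$ of Refs.~\cite{Luna,HRT}, contracted with a polarization orthogonal to the velocity of body 2. For $s=\sigma$, the bracket is exactly that of the $\mathcal N=8$ tree amplitude given there.

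\subsection{Next-to-leading order (NLO) and exponentiation}

Let a star denote complex conjugation at fixed $\bep$. A term in $\Wt$ comes from a real momentum-space kernel if $\Wt(-\bm b)=\Wt(\bm b)^*$, as in eq.~\eqref{tree}. It comes from an imaginary kernel if this holds with a minus sign. We write
\begin{equation}
\Wt=e^{\pi Gm_2\omega(1-\gamma)}\,\mathcal V\,,
\label{exponent}
\end{equation}
where the prefactor is the factor $e^{\pi(\eta-\nu)/2}$ of eq.~\eqref{main}.

Consider the map $(G,\bm b)\to(-G,-\bm b)$. It reverses the signs of $a$, $\eta$, $\nu$ and $\bm e_1$, and it preserves $B$, $\bm e_2$ and $\bm v_\pm$. It therefore preserves $\Lambda_\pm$ and sends $D\to-D$ and $c_j\to(-1)^jc_j$. This conjugates every factor of $\mathcal V$ except the overall $-i$, so
\begin{equation}
\mathcal V(-G,-\bm b)=-\mathcal V(G,\bm b)^*\,.
\end{equation}
The kernel of $\mathcal V$ is thus real at even loop orders and imaginary at odd loop orders.

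At one loop, the real part of the kernel of $\Wt$ can then come only from the exponential. It equals $\pi Gm_2\omega(1-\gamma)$ times the tree kernel. Adding the relabeled term and setting $\phi=\pi/2$, we find the ratio
\begin{equation}
\pi G\,(m_1\omega_1+m_2\omega)\left(1-\frac{\sigma(\sigma^2-2)}{(\sigma^2-1)^{3/2}}\right).
\end{equation}
With $\kappa^2=32\pi G$, this is the complete real part of the one-loop amplitude of Ref.~\cite{HRT}. Eq.~\eqref{exponent} extends that relation to all orders in our mass sector: the real parts at odd loops and the imaginary parts at even loops are fixed by lower orders.

\subsection{Next-to-next-to-leading order (NNLO)}

Higher orders require only differentiation. Let $\mathcal S_k$ be the term of order $G^k$ in $\mathcal S$, and define
\begin{equation}
\mathcal L=\log\frac{2e^{\gamma_{\rm E}}\omega r_0\lambda}{1-\lambda}-\frac{i\pi}{2}(1-\gamma)\,,
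\end{equation}
where $\gamma_{\rm E}$ is Euler's constant. The $m_1m_2^3$ term of the two-loop waveform is
\begin{equation}
\Wt_{\rm NNLO}=-2i\omega m_1p\int_0^1\dd\lambda\left[\mathcal S_3+i\eta\mathcal L\,\mathcal S_2
+\eta^2\Big(\frac{\pi^2}{12}-\frac{\mathcal L^2}{2}\Big)\mathcal S_1
+i\eta^3\Big(\frac{\pi^2\mathcal L}{12}-\frac{\mathcal L^3}{6}\Big)\mathcal S_0\right].
\end{equation}
A term proportional to $\zeta(3)$ has dropped out because $\int_0^1\dd\lambda\,\mathcal S_0=0$. The Bessel recurrences reduce $K_{j+i\nu}(\rho)$ to $K_{i\nu}(\rho)$ and its $\rho$ derivative, which are even in $\nu$. Besides $K_0$ and $K_1$, the only special functions in this integrand are therefore $\partial_\nu^2K_{i\nu}(\rho)|_{\nu=0}$ and its $\rho$ derivative.

\subsection{The infrared phase and gravitational memory}

Eq.~\eqref{main} is finite because we measure time from periapsis and include a logarithm in $u$. An amplitude refers instead to free incoming motion. At early times, eq.~\eqref{orbit} gives $t\approx-\sigma r/p-\gamma\mu\log r+\text{const}$. Matching to free motion at $r=r_0$ therefore shifts $t$ by $\gamma\mu\log r_0$. The total dependence of $\Wt$ on $r_0$ is then
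\begin{equation}
r_0^{\,i(\eta+\nu)}=\exp\big[2iGm_2\omega\,(1+\gamma)\log r_0\big]\,.
\end{equation}
With $1/r_0$ as the infrared cutoff, this reproduces the phase of Ref.~\cite{HRT}. There the term $1$ comes from the amplitude, and the term $\gamma$ comes from the cut of Ref.~\cite{CGHM}.

The soft limit tests eq.~\eqref{main} to all orders in $G$. As $\omega\to0$, the terms with $j=\pm2$ dominate, and $K_{\pm2+i\nu}(\rho)\approx\frac12\Gamma(2\pm i\nu)(2/\rho)^{2\pm i\nu}$. The $\lambda$ integral reduces to
\begin{equation}
\int_0^1\frac{\dd\lambda}{\Lambda_\pm^2}=\frac{p^2}{B^2(\sigma\pm p)(\sigma-p\,\bm n\cdot\bm v_\pm)}\,.
\end{equation}
The factor $\sigma\pm p$ cancels against $c_{\pm2}$, and we obtain
\begin{equation}
\Wt=\frac{im_1p^2}{\omega}\left[\frac{(\bep\cdot\bm v_+)^2}{\sigma-p\,\bm n\cdot\bm v_+}\,(\omega B)^{i(\eta-\nu)}
-\frac{(\bep\cdot\bm v_-)^2}{\sigma-p\,\bm n\cdot\bm v_-}\,(\omega B)^{i(\eta+\nu)}\right]+\dots\,.
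\end{equation}
The omitted terms are of the form $\omega^k\log^l\omega$ with $l\le k$. The pole is Weinberg's soft factor~\cite{Weinberg} for the exact deflection, and it gives the memory. The leading logarithms exponentiate in the form found for GR in Refs.~\cite{ADH,FMR}, with $\gamma$ replacing its GR value.

The remaining imaginary part at one loop is given in Ref.~\cite{HRT} through computer-readable coefficients. We have not compared with those coefficients.

\section{The time-domain waveform}
\label{sec:time}

To pass to the time domain we integrate over frequency first. This method was used for multipoles of the GR waveform in Refs.~\cite{KPU,MPU}. Here it applies to the full angular dependence.

Let $\varsigma=-i\omega+0$ and $\alpha=\mu\varsigma$. For either sign of $\omega$, eq.~\eqref{double} reads
\begin{equation}
\Wt=m_1p\,\frac{\varsigma\,(2\varsigma r_0)^{-\alpha}}{\Gamma(1-\alpha)}\int_0^1\dd\lambda\int\dd w\;\cK\,
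\Big[\frac{(1-\lambda)e^{-\gamma w}}{\lambda}\Big]^{\alpha}e^{-\varsigma\Sigma}\,.
\end{equation}
We treat $\alpha$ as an independent expansion parameter and replace it by $\mu\partial_u$ at the end. The Fourier transform of $\varsigma^{-1-\alpha}e^{-\varsigma\Sigma}$ is $\Theta(u-\Sigma)(u-\Sigma)^\alpha/\Gamma(1+\alpha)$. Order by order in $G$, we thus have
\begin{gather}
\partial_uW=m_1p\sum_{k\ge0}\mu^k\,\partial_u^{k+3}\Phi_k\,,\label{time}\\
\sum_{k\ge0}\alpha^k\Phi_k=\frac{\sin\pi\alpha}{\pi\alpha}\iint_{\Sigma<u}\dd\lambda\,\dd w\;\cK
\left[\frac{(1-\lambda)\,e^{-\gamma w}\,(u-\Sigma)}{2r_0\lambda}\right]^\alpha.
\label{Phi}
\end{gather}
A cutoff at large negative $w$ is understood in eq.~\eqref{Phi}. In that region $\cK$ grows as $e^{-2w}$, while each $u$ derivative supplies a factor $e^w$. The cutoff can therefore be removed in eq.~\eqref{time}.

To evaluate $\Phi_k$, write $u-\Sigma=\xi\,(\lambda_*-\lambda)$. With $t_0=(\sigma B/p)\sinh w$, we have
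\begin{equation}
\lambda_*=\frac{u-t_0+\zeta}{\xi}\,,\qquad 1-\lambda_*=\frac{t_0+r-u}{\xi}\,.
\end{equation}
The $\lambda$ integral runs from $0$ to $\min(1,\lambda_*)$. Its integrand is a polynomial in $\lambda$, $\log\lambda$, $\log(1-\lambda)$ and $\log(\lambda_*-\lambda)$. It therefore gives polylogarithms of $\lambda_*$ with singular points $0$, $1$ and $\infty$, multiplied by polynomials in $\lambda_*$, $w$, $e^{\pm w}$ and $\log\xi$.

Now change variables to $Y=e^w$. By eq.~\eqref{orbit}, the three functions
\begin{equation}
Y\xi\,,\qquad Y(u-t_0+\zeta)\,,\qquad Y(t_0+r-u)
\label{quadratics}
\end{equation}
are quadratic polynomials in $Y$, so $\lambda_*$ is rational in $Y$. The remaining integrand is then a sum of rational functions times multiple polylogarithms of $Y$. Its finite singular points are $Y=0$ and the roots of eq.~\eqref{quadratics}, and the endpoints of the integration regions are among these points.

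Such integrals evaluate to multiple polylogarithms by partial fractions and integration by parts. Derivatives with respect to $u$ and the orbital parameters preserve this class of functions. Hence, at every loop order, $\partial_uW$ is a finite combination of multiple polylogarithms with algebraic coefficients. The same three quadratics govern all orders. We make no claim about the convergence of the series~\eqref{time}, which involves arbitrarily high frequencies.

\section{Bound orbits}
\label{sec:bound}

Relations between scattering and bound waveforms were proposed in Ref.~\cite{AGI} and developed for multipoles in Ref.~\cite{KP}. In the present system the relation can be made explicit at finite coupling and velocity.

Take $0<\sigma<1$ and $s>0$. For a bound orbit with eccentricity $e$ and angular momentum $m_1L_0$, set
\begin{equation}
p=i\sqrt{1-\sigma^2}\,,\qquad b=L_0/p\,,\qquad B=ae\,,\qquad w\in i\mathbb R\,.
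\end{equation}
Now $a<0$, and eq.~\eqref{orbit} describes a real ellipse with period $T=2\pi i\gamma\mu>0$. The waveform is $W=\sum_NW_N\,e^{-i\omega_Nu}$ with $\omega_N=2\pi N/T$. At these frequencies $i\nu=N$.

For $N>0$, the harmonic $W_N$ is $1/T$ times eq.~\eqref{master} integrated over one period. The function differentiated in eq.~\eqref{total} is periodic, so the reduction of section~\ref{sec:integrand} still applies. The $w$ integral in eq.~\eqref{double} now runs from $0$ to $2\pi i$. Its integrand is entire and periodic, so we may shift $w$ as before. For integer $n$,
\begin{equation}
\int_0^{2\pi i}\dd w_0\;e^{nw_0-\rho\cosh w_0}=2\pi i\,(-1)^nI_n(\rho)\,.
\end{equation}
Therefore $TW_N$ is given by eq.~\eqref{main} at $\omega=\omega_N$, with the replacement
\begin{equation}
K_n(\rho)\ \longrightarrow\ i\pi(-1)^nI_n(\rho)=(-1)^nK_n(e^{-i\pi}\rho)-K_n(\rho)\,,\qquad n=j+N\,.
\end{equation}
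Here $(\Lambda_-/\Lambda_+)^{1/2}$ stands for $\Lambda_-/\sqrt{\Lambda_+\Lambda_-}$, and the result does not depend on the sign of the root. The bound harmonics are thus obtained from the discontinuity of the scattering integrand at integer $i\nu$.

\section{Conclusions}
\label{sec:conclusions}

We have obtained the waveform of two half-BPS black holes in $\mathcal N=8$ supergravity exactly in $G$, at leading order in the mass ratio. It is a single integral of Bessel functions. It reproduces the tree amplitude, the real part of the one-loop amplitude and the infrared phase of Ref.~\cite{HRT}, as well as the exact memory. It also supplies two of the mass structures at each higher loop order, with their full dependence on velocity and angles. These can serve as benchmarks for multiloop five-point calculations.

Two problems remain open. The intermediate mass structures require nonlinear perturbation theory around eq.~\eqref{background}, beginning with the two-loop term $m_1^2m_2^2$. The derivation also does not extend to Schwarzschild black holes, because it relies on the covariantly constant null vector of the background and on the absence of precession. It would be interesting to know whether eq.~\eqref{main}, with the GR values of $a$ and $\gamma$, is a useful starting point for resumming the GR waveform, for instance through the factorization observed in Ref.~\cite{MPU}.

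\appendix

\section{The decoupling identity}
\label{app}

Here we prove eq.~\eqref{decoupling}. Up to symmetries, the nonzero connection and curvature components of eq.~\eqref{background} are
\begin{equation}
\Gamma^V_{Ua}=\tfrac12\partial_af\,,\qquad \Gamma^a_{UU}=-\tfrac12\partial_af\,,\qquad
R_{aUbU}=-\tfrac12\partial_a\partial_bf\,,\qquad R_{UU}=-\tfrac12\partial_a\partial_af\,.
\end{equation}
With $C_M=\nabla^Nh_{MN}-\frac12\nabla_Mh^N{}_N$, the linearized Ricci tensor is given by
\begin{equation}
2\,\delta R_{MN}=-\nabla^P\nabla_Ph_{MN}-2R_{MPNQ}h^{PQ}+2R_{(M}{}^Ph_{N)P}+2\nabla_{(M}C_{N)}\,.
\end{equation}
The operator $\cD$ involves only components with indices $A,A'\in\{V,a\}$. Every connection coefficient has a lower $U$ index, so covariant derivatives reduce to partial derivatives when all indices lie in this set.

For such components, the Ricci term vanishes. The only connection terms in $\nabla^P\nabla_Ph_{AA'}$ come from $2\nabla_U\nabla_V$. Using also $h^{UU}=h_{VV}$, we find
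\begin{gather}
2\,\delta R_{AA'}=-\Box h_{AA'}+H_{AA'}+2\,\partial_{(A}C_{A')}\,,\label{dR}\\
H_{AA'}=\partial_Af\,\partial_Vh_{VA'}+\partial_{A'}f\,\partial_Vh_{VA}+(\partial_A\partial_{A'}f)\,h_{VV}\,,
\end{gather}
where $\Box$ is the scalar operator acting on each component. By eq.~\eqref{defD}, $\cD$ annihilates any symmetrized gradient. This removes $C_A$, and it also shows that $\cD h$ is gauge invariant.

Let a subscript $\ep$ denote contraction with $\ep^a$, and write $f_\ep=\partial_\ep f$ and $f_{\ep\ep}=\partial_\ep^2f$. Then
\begin{equation}
H_{VV}=0\,,\qquad H_{V\ep}=f_\ep\,\partial_Vh_{VV}\,,\qquad H_{\ep\ep}=2f_\ep\,\partial_Vh_{V\ep}+f_{\ep\ep}h_{VV}\,,
\end{equation}
and hence
\begin{equation}
\cD H=\partial_V^2\big(2f_\ep\,\partial_Vh_{V\ep}-2f_\ep\,\partial_\ep h_{VV}-f_{\ep\ep}h_{VV}\big)\,.
\label{DH}
\end{equation}
On the other hand,
\begin{equation}
[\partial_V,\Box]=0\,,\qquad[\partial_\ep,\Box]=-f_\ep\,\partial_V^2\,,\qquad
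[\partial_\ep^2,\Box]=-\big(2f_\ep\,\partial_\ep+f_{\ep\ep}\big)\partial_V^2\,.
\end{equation}
These commutators show that $\cD(\Box h)-\Box\,\cD h$ also equals the right-hand side of eq.~\eqref{DH}. Applying $\cD$ to eq.~\eqref{dR} therefore gives $2\,\cD\,\delta R=-\Box\,\cD h$, which is eq.~\eqref{decoupling}.

\end{document}
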